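\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\pa}{\partial}
\newcommand{\opa}{\overline\pa}
\newcommand{\ol}{\overline}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cc}{\mathcal{C}^\infty_0}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hess}{Hess}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

{\Large\centerline{The Cauchy problem for $\opa$ with a degenerate Levi form}}
\vspace{0.8cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the Cauchy problem for $\opa$ on a smooth hypersurface whose Levi form has at least $k$ nonnegative eigenvalues. The cohomology with zero Cauchy data vanishes in the degrees $s\le\min(k,2)$, and in all degrees $s\le n-1$ if the hypersurface is weakly pseudoconvex. Examples show that the number $2$ cannot be increased, however large $k$ is.
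\end{abstract}

\section{Introduction}

Let $M=\{r=0\}$ be a smooth real hypersurface in an $n$-dimensional complex manifold, and let $D$ be a region on the side $r\le0$ which contains $M$ as a part of its boundary. The Cauchy problem for $\opa$ asks for a form $u$, smooth on $D$ up to $M$, such that $\opa u$ and the tangential part of $u$ on $M$ are prescribed. The forms $r\alpha+\opa r\wedge\beta$ are those with zero Cauchy data. They make up a subcomplex $\I$ of the Dolbeault complex of $D$, and the quotient is the tangential Cauchy-Riemann complex of $M$. This gives an exact sequence
\begin{equation}\label{exact}
H^{p,s-1}(D,\I)\to H^{p,s-1}(D)\to H^{p,s-1}(M)\to H^{p,s}(D,\I)\to H^{p,s}(D).
\end{equation}
Andreotti and Hill \cite{AH1} showed that the problem for $(p,s-1)$-forms is solvable for all compatible data exactly when $H^{p,s}(D,\I)=0$. They also proved that, for suitable small $D$, this holds for $s\le k$ if the Levi form of $M$ has $k$ positive eigenvalues \cite[Theorem 2]{AH2}.\\

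Brinkschulte and Hill \cite{BH} raised the problem of obtaining such a theorem under non-strict assumptions. Building on \cite{B1}, they treated a weakly pseudoconvex $M$ and a relatively compact set $D=\{r\le0,\ g<0\}$ in a Stein manifold. They obtained vanishing for $s\le n-2$ if $g$ is pluriharmonic near $\ol D\cap\{g=0\}$. They reached $s=n-1$ if $g$ is pluriharmonic near $\ol D$ and $r$ is plurisubharmonic near $\ol M$, strictly so near the edge $\ol M\cap\{g=0\}$. Related results on $H^{p,q}(M)$ in the pseudoconvex case are in \cite{S,LT}. The statement one would like to have is the following.
\begin{itemize}
\item[$(*)$] {\it If $g$ is pluriharmonic and the Levi form of $M$ has at least $k$ nonnegative eigenvalues at every point, then $H^{p,s}(D,\I)=0$ for $s\le k$.}
\end{itemize}

Beyond pseudoconvexity, the results known to us on $\opa$ with estimates or with support conditions ask for more than a count of nonnegative eigenvalues. They assume a constant signature \cite{B2}, or an inequality for sums of eigenvalues \cite{Ho,Z}. The most general such inequality is the weak $Z(q)$ condition of Harrington and Raich \cite{HR1}; see also \cite{HR2}, and \cite{CHR} for the strict case.\\

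Here we assume nothing but the count. We prove $(*)$ in all degrees for weakly pseudoconvex $M$, with no further condition on $r$. For general $M$ we prove it in the degrees $s\le2$. In both cases it suffices that $-g$ be plurisubharmonic (Theorem \ref{first}). We then show that $(*)$ is {\it false} for every pair $3\le s\le k$, as soon as $n\ge2k+7-s$ (Theorem \ref{second}). Thus $s\le\min(k,2)$ is the exact range that follows from the number $k$ alone. The same examples give smooth bounded domains which satisfy $Z(q)$ outside a totally real torus, where the Levi form vanishes, and on which $\opa$ fails to have closed range in $L^2_{(0,q)}$ (Proposition \ref{range}). We do not decide $(*)$ when $3\le s\le k\le n-2$ and $n\le2k+6-s$.\\

The positive results use the bumping method of \cite{AG}, applied to the level sets of $g$ and not to $M$. Regularity up to $M$ comes from a reproducing formula with one-sided kernels, in the manner of \cite{R}, and from a maximum principle. The examples are Hartogs domains carrying a sequence of ever smaller perturbations, a scheme that goes back to Sibony \cite{Si}. The perturbations exploit the exponential growth caused by repeated twisting, a phenomenon known in topology from \cite{HST}.

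\section{The main results}

Let $X$ be a Stein manifold of dimension $n\ge2$, let $\Omega\subset X$ be open, and let $r,g$ be smooth real functions on $\Omega$. Put
$$Y=\{z\in\Omega\mid g(z)<0\},\qquad D=Y\cap\{r\le0\},\qquad M=Y\cap\{r=0\}.$$
We assume that $D$ is relatively compact in $\Omega$ and that $dr\ne0$ on $M$. We write $L\varphi(v)=\sum\varphi_{i\bar j}v_i\bar v_j$ for the Levi form of a function $\varphi$. For an integer $0\le k\le n-1$, our hypotheses are
\begin{align}
&Lr|_{T^{1,0}_xM}\text{ has at least $k$ nonnegative eigenvalues for all }x\in M,\label{ass1}\\
&-g\text{ is plurisubharmonic in a neighborhood of }\ol D.\label{ass2}
\end{align}

\begin{theorem}\label{first}
Assume (\ref{ass1}) and (\ref{ass2}), and let $0\le p\le n$. Then
$$H^{p,s}(D,\I)=0\qquad\text{for }0\le s\le\min(k,2).$$
If $k=n-1$, that is, if $M$ is weakly pseudoconvex, the same holds for $0\le s\le n-1$.
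\end{theorem}

The second assertion contains Theorem 2.2 of \cite{BH}. The case $s=1$ is an extension theorem for $CR$ functions, of the kind proved in \cite{Lu}. The first assertion is sharp:

\begin{theorem}\label{second}
Let $3\le s\le k$ and $n\ge2k+7-s$. There is a connected set $D\subset\C^n$ as above, with $g$ affine and $dr\wedge dg\neq0$ on $\ol M\cap\{g=0\}$, and there is a totally real $4$-torus $T\subset M$, such that
\begin{enumerate}
\item the Levi form of $M$ has at least $k$ positive eigenvalues at each point of $M\setminus T$, and is zero at each point of $T$;
\item $\dim H^{p,s}(D,\I)=\infty$ for $0\le p\le n$.
\end{enumerate}
\end{theorem}

Theorem \ref{second} is proved in Section 3. For both theorems we replace $\I$ by the complex $\F$ of smooth forms on $Y$ with support in $D$. The two complexes have the same cohomology, because any $u\in\I$ with $\opa u\in\F$ lies in $\F+\opa\I$ (cf.\ \cite[Lemma 2.3]{AH1}). Indeed, if $u=r^j\alpha+r^{j-1}\opa r\wedge\beta$ with $j\geq 1$, then $u-\opa(r^j\beta/j)=r^j\alpha'$. The flatness of $\opa u$ forces $\alpha'\in\I$, so one can continue with $j+1$ and sum by Borel's lemma.

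Throughout, $\kappa$ denotes the smooth convex function with $\kappa(t)=0$ for $t\le0$ and $\kappa(t)=te^{1-1/t}$ for $t>0$.\\

We first work in the following local situation. $B\subset\C^n$ is a ball, $G\subset B$ is a pseudoconvex open set, and $\rho,\sigma$ are smooth real functions near $\ol B$, with $\sigma$ plurisubharmonic. For $\rho$ there are two possibilities:
\begin{itemize}
\item $\rho\equiv-1$, and then we put $k=n-1$;
\item $\rho-\im z_n$ is independent of $\im z_n$, and $L\rho$ has at least $k$ nonnegative eigenvalues on $\ker\pa\rho$ at every point.
\end{itemize}
Sets such as $\{\sigma>0\}$ are taken inside $B$.

\begin{lemma}\label{ag}
Let $t\ge0$, $\delta>0$, $1\le s\le k$ and $W=G\cap\{\rho<t\}$. If the $(0,s)$-form $F\in\Cc(W)$ is $\opa$-closed on $\{\sigma>0\}$, then there is $U\in\Cc(W)$ with $\supp(F-\opa U)\subset\{\sigma<\delta\}$.
\end{lemma}

{\it Proof.} We recall the theorem of Andreotti and Grauert \cite{AG}. Let $\Theta$ be a smooth exhaustion function of $W$ such that $L\Theta$ has $k+1$ positive eigenvalues everywhere, and let $W_b=\{\Theta<b\}$. Then $H^{p,j}(W)=H^{p,j}(W_b)=0$ for $j\ge n-k$, and the closed $(p,n-k-1)$-forms on $W$ are dense among those on $W_b$. By Serre duality we get, for $s\le k$,
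\begin{equation}\label{dual}
H^{0,s}_c(W)=0,\qquad H^{0,s+1}_c(W_b)\to H^{0,s+1}_c(W)\ \text{ is injective}.
\end{equation}

Such a $\Theta$ exists. This is clear if $\rho\equiv-1$. Otherwise let $E\subset\ker\pa\rho$ be a $k$-dimensional space on which $L\rho\ge0$. For $v\in E\oplus\C\,\pa/\pa z_n$ we have $L\rho(v)\ge-C|\pa\rho(v)||v|$, and hence
$$L(-\log(t-\rho))(v)=\frac{L\rho(v)}{t-\rho}+\frac{|\pa\rho(v)|^2}{(t-\rho)^2}\ge-\frac{C^2}4|v|^2.$$
So we may take $\Theta=-\log(t-\rho)+C^2|z|^2+\Theta_G$, where $\Theta_G$ is a smooth strictly plurisubharmonic exhaustion function of $G$.

Choose $b>\max_{\supp F}\Theta$ and add a large multiple of $\kappa(\sigma)$ to $\Theta$. Then $\supp\opa F\subset W_b\subset\{\sigma<\delta\}$. By (\ref{dual}) there is $\Phi\in\Cc(W_b)$ with $\opa\Phi=\opa F$, and $F-\Phi=\opa U$ for some $U\in\Cc(W)$.\hfill$\square$\\

The next lemma allows the support to touch the hypersurface $\rho=0$.

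\begin{lemma}\label{local}
Let $\delta>0$, and assume that $1\le s\le\min(k,2)$ or that $1\le s\le k=n-1$. Let $f\in\Cc(G)$ be a $(0,s)$-form which is supported in $\{\rho\le0\}$ and $\opa$-closed on $\{\sigma>0\}$. Then there is $u\in\Cc(G)$, supported in $\{\rho\le0\}$, with $\opa u=f$ on $\{\sigma>\delta\}$.
\end{lemma}

{\it Proof.} For $\rho\equiv-1$ this is Lemma \ref{ag}, so let $\rho$ be of the second kind. Put $\delta_j=j\delta/4$, and fix a pseudoconvex $G_1\subset\subset G$ containing $\supp f$.\\

{\it The case $k=n-1$.} The sets $W=G_1\cap\{\rho<0\}$ and $W'=W\cap\{\sigma<\delta_2\}$ are pseudoconvex. Let $F\in\Cc(W)$ be a $(0,s)$-form which is closed on $\{\sigma>\delta_1\}$. We claim that there is an $L^2$ form $U$, vanishing outside $W$, with
\begin{equation}\label{L2}
\opa U=F\ \text{ on }\{\sigma>\delta_2\},\qquad\|U\|_{L^2}\le C\|F\|_{\mathcal C^1},
\end{equation}
where $C$ does not depend on $F$. Let $\alpha$ be a smooth $(n,n-s)$-form with compact support in $\{\sigma>\delta_2\}$. By H\"ormander's $L^2$ existence theorem on bounded pseudoconvex sets \cite{H}, we can write $\alpha=\alpha_1+\opa\gamma$ on $W$, with $\|\alpha_1\|_{L^2(W)}\le C\|\opa\alpha\|_{L^2(W)}$. On $W'$ we have $\alpha=0$. So the same theorem gives $\gamma_1$ on $W'$ with $\opa\gamma_1=\opa\gamma=-\alpha_1$ and $\|\gamma_1\|_{L^2(W')}\le C\|\alpha_1\|_{L^2(W)}$. By Lemma \ref{ag}, $\opa F$ is $\opa$ of a form in $\Cc(W')$, so $\int\opa F\wedge(\gamma-\gamma_1)=0$. Hence
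$$\Big|\int F\wedge\alpha\Big|=\Big|\int F\wedge\alpha_1\pm\int\opa F\wedge\gamma_1\Big|\le C\|F\|_{\mathcal C^1}\|\opa\alpha\|_{L^2(W)},$$
and (\ref{L2}) follows from the Hahn-Banach theorem.

Let $\Gamma$ be the intersection of a narrow open cone around $(0,\dots,0,-i)$ with a small ball centered at $0$. Then translation by any vector of $\Gamma$ strictly decreases $\rho$ and changes $\sigma$ by less than $\delta_1$. For each $l$ choose $\phi^l\in\Cc(\Gamma)$ with integral $1$ and with vanishing moments of orders $1,\dots,l$. Put $\phi^l_t(z)=t^{-2n}\phi^l(z/t)$. For $0<t\le1$ and $j\le l$,
$$\|f-\phi^l_t*f\|_{\mathcal C^1}\le C_lt^l,\qquad\|\phi^l_t\|_{\mathcal C^j}\le C_lt^{-2n-j}.$$
Let $l(\nu)\to\infty$ so slowly that $C_{l(\nu)}=O(2^\nu)$, and put $\phi_\nu=\phi^{l(\nu)}_{2^{-\nu}}$ for $\nu\ge0$, and $\phi_{-1}=0$. Each $\mathcal C^j$ norm of $\phi_\nu$ grows at most like a power of $2^\nu$. The forms $F_\nu=(\phi_\nu-\phi_{\nu-1})*f$ decay in $\mathcal C^1$ faster than every power of $2^{-\nu}$, and
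$$f=\lim_{\nu\to\infty}\phi_\nu*\phi_\nu*f=\sum_{\nu\ge0}(\phi_\nu+\phi_{\nu-1})*F_\nu.$$
If $\Gamma$ is small enough, each $F_\nu$ lies in $\Cc(W)$ and is closed on $\{\sigma>\delta_1\}$. Let $U_\nu$ correspond to $F_\nu$ by (\ref{L2}). The series $u=\sum(\phi_\nu+\phi_{\nu-1})*U_\nu$ converges in $\mathcal C^\infty$, and its sum has the required properties.\\

In the two remaining cases we start from Lemma \ref{ag} with $\rho\equiv-1$. It gives $v\in\Cc(G_1)$ with $\opa v=f$ on $\{\sigma>\delta_1\}$. Let $\chi$ be a smooth function with $\chi=0$ on $(-\infty,\delta_3]$ and $\chi=1$ on $[\delta,\infty)$.\\

{\it The case $s=1\le k$.} The function $v$ is holomorphic on $\{\rho>0,\ \sigma>\delta_1\}$. If it vanishes there, we take $u=\chi(\sigma)v$. Otherwise let $K$ be the closure of $\{v\ne0,\ \rho>0,\ \sigma>\delta_1\}$. For small $\eps>0$, the maximum of $\sigma_\eps=\sigma+\eps|z|^2$ on $K$ is attained at a point $x$ with $\sigma(x)>\delta_1$. By the identity theorem, $K$ coincides with $\{\rho\ge0\}$ near $x$. Since $\sigma_\eps$ is strictly plurisubharmonic, $\rho(x)=0$. The conditions for a constrained maximum give $\lambda\ge0$ such that $L\sigma_\eps+\lambda L\rho\le0$ on $\ker\pa\rho(x)$. This contradicts $k\ge1$.\\

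{\it The case $s=2\le k$.} For $0\le t\le1$ let $V_t=\{\rho>t,\ \sigma>\delta_2\}$, $a=\rho-t$ and $b=\sigma-\delta_2$. We first show that, for all functions $\Phi\in\Cc(G_1)$,
\begin{equation}\label{max}
\sup_{V_t}\,ab\,|\Phi|\le C\sup_{V_t}|\opa\Phi|,
\end{equation}
with $C$ independent of $t$ and $\Phi$. We may assume that $ab\,e^{|z|^2}|\Phi|$ attains a positive maximum on $V_t$, at $x$ say. As $k\ge2$, there is a unit vector $\xi\in\ker\pa\rho(x)\cap\ker\pa\sigma(x)$ with $L\rho(\xi)\ge0$. Put $m=\min(a(x),b(x),1)$ and $R=cm$, where $c$ is a small constant. The disc $\{x+\lambda\xi:|\lambda|\le R\}$ lies in $V_t$. On it, Taylor's formula and the inequality $\log(1+y)\ge y-y^2$ for $|y|\le\frac12$ give
$$\log a(x+\lambda\xi)\ge\log a(x)+\re(A\lambda^2)/a(x)-CR^3/m,\qquad|A|\le C.$$
The same holds for $b$, because $L\sigma\ge0$. Note that $R^3/m=cR^2$. So for small $c$ there is a polynomial $H(\lambda)$, with $H(0)=0$ and $|H|\le C$ on the disc, such that
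$$(ab\,e^{|z|^2})(x+\lambda\xi)\ge(ab\,e^{|z|^2})(x)\,|e^{H(\lambda)}|\,e^{R^2/2}\qquad\text{for }|\lambda|=R.$$
By the choice of $x$, $|e^{H(\lambda)}\Phi(x+\lambda\xi)|\le e^{-R^2/2}|\Phi(x)|$ on this circle. The Cauchy-Pompeiu formula now yields
$$|\Phi(x)|\le e^{-R^2/2}|\Phi(x)|+CR\sup_{V_t}|\opa\Phi|.$$
Thus $m|\Phi(x)|\le C\sup_{V_t}|\opa\Phi|$. Since $a(x)b(x)\le Cm$, this proves (\ref{max}).

For $t>0$, Lemma \ref{ag} gives $w_t\in\Cc(G_1\cap\{\rho<t\})$ with $\opa w_t=f$ on $\{\sigma>\delta_1\}$. Applied to $v-w_t$ with $\rho\equiv-1$, it then gives a function $u_t\in\Cc(G_1)$ with $\opa u_t=v-w_t$ on $\{\sigma>\delta_2\}$. In particular $\opa u_t=v$ on $V_t$. By (\ref{max}), $u_t=u_{t'}$ on $V_t$ for $0<t'<t$. So the $u_t$ define a function $u_0$ on $V_0$, which vanishes outside $G_1$ and satisfies $\opa u_0=v$.

Applying (\ref{max}) to the partial derivatives of $u_t$ and letting $t\to0$, we find
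$$|\pa^\beta u_0|\le\frac{C_\beta}{\rho\,(\sigma-\delta_2)}\quad\text{on }V_0,\ \text{ for every multi-index }\beta.$$
Two integrations in the variable $\im z_n$ show that all derivatives of $u_0$ are bounded near each point of $\{\rho=0,\ \sigma>\delta_2\}$. Hence $u_0$ has a smooth extension $\tilde u$ to $\{\sigma>\delta_2\}$ which vanishes outside a compact subset of $G$. We take $u=\chi(\sigma)(v-\opa\tilde u)$.\hfill$\square$\\

{\it Proof of Theorem \ref{first}.} Let $s=0$. The support of a nonzero holomorphic form in $\F$ would contain a component of $Y$. On this relatively compact component $-g$ would be positive with boundary values zero, which contradicts (\ref{ass2}).

Let $s\ge1$. Fix a smooth strictly plurisubharmonic $\varphi$ on $X$ with $0\le\varphi\le1$ on $\ol D$. For $\eps>0$ put $h=\eps\varphi-g$. We make the following claim.
\begin{quote}
For every $c\ge2\eps$ there is $\eta>0$ such that every closed $(p,s)$-form $f\in\F$ supported in $\{h\le c+\eta\}$ can be written $f=f'+\opa u$, with $f',u\in\F$, $\supp f'\subset\{h\le c-\eta\}$ and $\supp u\subset\{h\le c+\eps\}$.
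\end{quote}

The set $D\cap\{h=c\}$ is compact. Around each of its points $x$ choose a small coordinate ball $B=\{|z|<R\}\subset\subset Y$, in which $D=\{\rho\le0\}$ with $\rho$ as in the local situation. If $x\in M$, we write $M$ as a graph. The level sets of $\rho$ are then translates of $M$, so the condition on $L\rho$ follows from (\ref{ass1}). For small $\delta>0$ the function
$$\sigma=h-c+2\delta-16\delta|z|^2/R^2$$
is plurisubharmonic near $\ol B$. It satisfies $\sigma(x)>\delta$, and $\{h\le c+\delta,\ \sigma>0\}\subset\frac12B$.

We select finitely many such data $B_j,\sigma_j,\delta_j$, $1\le j\le J$, and functions $0\le\chi_j\in\Cc(B_j\cap\{\sigma_j>\delta_j\})$, so that $\sum\chi_j\ge1$ on $D\cap\{|h-c|\le\eta_0\}$ for some $\eta_0>0$. Put
$$h_j=h+4\eta(\chi_1+\dots+\chi_j),\qquad c_j=c+\eta+j\eta/J\qquad(0\le j\le J).$$
Here $\eta$ is so small that each $h_j$ is plurisubharmonic on each $B_i$, and that $2\eta$ is less than $\eps$, $\eta_0$ and all the $\delta_j$.

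Starting with $f_0=f$, we construct closed forms $f_j\in\F$ supported in $\{h_j\le c_j\}$. Let $\tau\in\Cc(B_j)$ equal $1$ on $\frac12B_j$. The form $\tau f_{j-1}$ has compact support in the pseudoconvex set $G=B_j\cap\{h_{j-1}<c_j\}$, and it equals $f_{j-1}$ on $\{\sigma_j>0\}$. In coordinates it is a system of $(0,s)$-forms. So Lemma \ref{local} gives $u_j\in\Cc(G)\cap\F$ such that $f_j=f_{j-1}-\opa u_j$ vanishes near $\supp\chi_j$. As $h_j=h_{j-1}$ elsewhere, $f_j$ is supported in $\{h_j\le c_j\}$. On $\supp f_J$ we have $h+4\eta\sum\chi_j\le c+2\eta$, which forces $h\le c-\eta$. This proves the claim, with $f'=f_J$ and $u=\sum u_j$.

Now let $f\in\F$ be closed and supported in $\{-g\le b\}$, where $b\ge\eps$. Since $[2\eps,b+\eps]$ is compact, finitely many applications of the claim give $u\in\F$ with
$$\supp u\subset\{-g\le b+2\eps\},\qquad\supp(f-\opa u)\subset\{-g\le2\eps\}.$$
We repeat this with $f-\opa u$, $2\eps$, $\eps/2$ in place of $f$, $b$, $\eps$, and so on. The forms $u$ so obtained have a locally finite sum on $Y$. This sum lies in $\F$, and its $\opa$ is $f$.\hfill$\square$\\

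For the Cauchy problem at the level of cohomology classes we get the following.

\begin{corollary}
If $s\ge1$ lies in the range of Theorem \ref{first}, the restriction $H^{p,s-1}(D)\to H^{p,s-1}(M)$ is bijective. In the examples of Theorem \ref{second} its cokernel is infinite dimensional.
\end{corollary}

{\it Proof.} The first statement follows from (\ref{exact}). In the examples constructed below $Y$ is Stein. So every closed form in $\F$ is exact on $Y$, and the last map in (\ref{exact}) is zero.\hfill$\square$\\

{\it Example.} It is not enough to assume (\ref{ass2}) near $\ol D\cap\{g=0\}$. Let $D=\{|z|\le1,\ |z_1|<\frac12\}\subset\C^n$, with $g=\log|2z_1|$ for $|z_1|\ge\frac14$ and $g<0$ elsewhere. Let $\beta(z_2,\dots,z_n)$ be a test function with small support near $0$ and nonzero integral. The form $\beta\,d\bar z_2\wedge\dots\wedge d\bar z_n\in\F$ is closed. Stokes' theorem on $\{z_1=0\}$ shows that it is not exact in $\F$. Hence the range $s\le n-2$ in Theorem 2.1 of \cite{BH} is the best possible under the hypotheses made there.

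\section{How to twist a pretzel}

We now prove Theorem \ref{second}. A solid pretzel in $\R^3$ can be moved periodically in such a way that one of its homology classes shrinks by a fixed factor in each period. We place $N$ periods of this motion in a very thin tube around a quadric. The curvature of the quadric supplies the nonnegative eigenvalues, while the motion produces exponentially small data whose solutions cannot be small.

\begin{lemma}\label{pretzel}
Let $\mu=(1-\sqrt5)/2$. There are a smooth real function $P(t,y)$ and a smooth real $1$-form $\omega$ on $\R\times\R^3$, a number $R$, and a smooth disc $\Sigma\subset\{|y|\le R\}$, such that
\begin{enumerate}
\item[(a)] the translation $t\mapsto t+1$ preserves $P$ and pulls $\omega$ back to $\mu\omega$;
\item[(b)] $P>1$ and $\omega=0$ for $|y|\ge R$, and $\supp d\omega\subset\{P\le0\}$;
\item[(c)] where $0\le P\le1$, the vector $\nu=\nabla_yP$ is nonzero and $\Hess_yP(\nu,\nu)>0$;
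\item[(d)] $P(0,\cdot)>1$ on $\pa\Sigma$, and $\int_{\{0\}\times\pa\Sigma}\omega=1$.
\end{enumerate}
\end{lemma}

{\it Proof.} Let $K\subset\R^3$ be a smooth regular neighborhood of a planar graph with two vertices joined by three edges $e_1,e_2,e_3$. The boundaries $a=e_1-e_2$ and $b=e_2-e_3$ of the two bounded faces form a basis of $H_1(K)$. By isotopy extension and the uniqueness of regular neighborhoods, each of the following two motions gives a compactly supported isotopy of $\R^3$ which brings $K$ back to itself.
\begin{itemize}
\item Regard $K$ as a neighborhood of two disjoint circles $a,b$ joined by a segment, and turn the circle $b$ through the angle $\pi$ about the segment. Then $a\mapsto a$, $b\mapsto-b$.
\item Move the edges to three equally spaced meridians of a sphere, rotate through $2\pi/3$, and move them back. Then $a\mapsto b$, $b\mapsto-a-b$.
\end{itemize}
The composite is $a\mapsto b$, $b\mapsto a+b$, and has the eigenvalue $\mu$. Let $\phi$ be the inverse of the composite diffeomorphism. By Poincar\'e duality, $\phi^*$ has the eigenvalue $\mu$ on $H^2_c(\mathring K,\R)$. Since $H^2_c(\R^3)=0$, an eigenvector is represented by a form $d\omega_0\in\Cc(\mathring K)$ with $\omega_0\in\Cc(\R^3)$. Since $H^1_c(\R^3)=0$, we have
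$$\phi^*\omega_0=\mu\omega_0+\gamma+dh,\qquad\gamma\in\Cc(\mathring K),\quad h\in\Cc(\R^3).$$
The integral of $d\omega_0$ over one of the two meridian discs of $K$ is nonzero, and we normalize it to $1$. Let $\Sigma$ be this disc, slightly enlarged so that $\pa\Sigma\cap K=\emptyset$.

Let $\phi_t$ be a compactly supported isotopy which is the identity near $t=0$ and equals $\phi$ for $t\ge\frac13$, and put $\Phi(t,y)=\phi_t(y)$. Let $P_0$ be a defining function of $K$ which equals $1$ outside a ball. Let $0\le\chi(t)\le1$ be smooth, equal to $1$ for $t\le\frac12$ and to $0$ for $t\ge\frac34$. Define
$$\begin{array}{lll}
\omega=\Phi^*\omega_0,&P_1=\Phi^*P_0&\text{for }0\le t\le\frac12,\\[2pt]
\omega=\mu\omega_0+\chi\gamma+d(\chi h),&P_1=\chi\,\phi^*P_0+(1-\chi)P_0&\text{for }\frac13\le t\le1.
\end{array}$$
The definitions agree on the overlap, and they extend smoothly to all $t$ by the rule (a). We have $\supp d\omega\subset\{P_1<0\}$, and $\nabla_yP_1\ne0$ on $\{P_1=0\}$. By compactness, $P=e^{\Lambda P_1}-1$ satisfies (a)--(d) when $\Lambda$ and $R$ are large.\hfill$\square$\\

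{\it Proof of Theorem \ref{second}.} Put $a=s-3$, $m=k-a$ and $d=n-4-a$. The hypothesis on $n$ says that $d\ge2m$. We use coordinates $(\xi,z,\zeta,w)$ on
$$\Omega=\C^a\times\C^d\times(\C\setminus\{0\})^3\times\C\subset\C^n,$$
and we write
$$x=(\log|\zeta_1|,\log|\zeta_2|,\log|\zeta_3|),\qquad\tau=\log|w|,\qquad\varrho=|\xi|^2+|z|^2+|x|^2.$$
With $z=(z',z'',z''')\in\C^m\times\C^m\times\C^{d-2m}$, let
$$Q(z)=\big(|z'|^2-|z''|^2,\ 2\re\langle z',z''\rangle,\ 2\im\langle z',z''\rangle\big)\in\R^3.$$
For each $\nu\in\R^3$, the Hermitian form $\nu\cdot Q$ equals $-|\nu||z|^2$ on some $m$-dimensional subspace $E_\nu\subset\C^d$. Fix a smooth nondecreasing function $\theta$ with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$. Below, $N$ runs over the integers $N\ge N_0$, where $N_0$ is large, and constants do not depend on $N$.\\

{\it Step 1: the domain.} Put $x_N=(1/N,0,0)$, $\eps_N=e^{-\sqrt N}$, and
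\begin{gather*}
t_N=N\,\theta(4N^2|z|^2-1),\qquad y_N=N^5\big(x-Q(z)-x_N\big),\qquad P_N=P(t_N,y_N),\\
S_N=\kappa(P_N)+\kappa(N^2|\xi|^2+N^2|z|^2-2),\qquad\psi_N=\eps_N\big(\theta(S_N)-1\big).
\end{gather*}
Thus $-\eps_N\le\psi_N\le0$, with $\psi_N=-\eps_N$ where $S_N=0$ and $\psi_N=0$ where $S_N\ge1$. The support of $\psi_N$ lies in
$$K_N=\{(\xi,z,\zeta)\mid|\xi|^2+|z|^2\le3/N^2,\ |y_N|\le R\}.$$
The sets $K_N$ are pairwise disjoint, and $\varrho\le C/N^2$ on $K_N$. Each $\mathcal C^j$ norm of $\psi_N$ is at most $\eps_N$ times a power of $N$. So $\psi=\sum\psi_N$ is smooth, and it vanishes to infinite order on $\{\varrho=0\}$. We define
$$r=|w|^2e^{2\psi}+\kappa(\varrho)-1,\qquad g=\re z_1-\tfrac12.$$
The set $\{r\le0\}$ is compact in $\Omega$, and $D$ is connected. On $\{r=0\}$ we have $dr\ne0$, since $\pa r/\pa w\ne0$ if $w\ne0$, and $\varrho=1$ if $w=0$. Near $\{g=0\}$ we have $\psi=0$, and it follows that $dr\wedge dg\ne0$ on $\{r=g=0\}$.\\

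{\it Step 2: the Levi form.} Consider a point $(\xi,z,\zeta)$ with $0\le P_N\le1$, and let $\nu=\nabla_yP(t_N,y_N)$. Let $E$ be the space of $(1,0)$-vectors $v=(\dot\xi,\dot z,\dot\zeta)$ such that
$$\dot z\in E_\nu,\qquad\pa y_N(v)=\lambda\nu\ \text{ for some }\lambda\in\C.$$
Here $\dot\xi$, $\dot z$ and $\lambda$ are free and determine $\dot\zeta$, so $\dim E=a+m+1=k+1$. Since $x$ is pluriharmonic,
$$Ly_N(v)=-N^5Q(\dot z),\qquad|\pa t_N(v)|\le CN^2|\dot z|,\qquad|Lt_N(v)|\le CN^3|\dot z|^2.$$
By periodicity, the bounds in (c) are uniform. So the chain rule gives, for $v\in E$ and some $c>0$,
$$LP_N(v)\ge c|\lambda|^2-CN^2|\lambda||\dot z|-CN^4|\dot z|^2+cN^5|\dot z|^2\ge0.$$
Where $P_N<0$, the function $\kappa(P_N)$ vanishes identically. The second term of $S_N$ is plurisubharmonic. Hence, wherever $S_N\le1$, the form $LS_N$ is nonnegative on a space of dimension $k+1$. On the intersection of this space with $\ker\pa S_N$ we have $L\psi_N=\eps_N\theta'(S_N)LS_N\ge0$. Therefore $L\psi$ has at least $k$ nonnegative eigenvalues at every point. Now
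$$Lr(v,\dot w)=e^{2\psi}\big(|\dot w+2w\,\pa\psi(v)|^2+2|w|^2L\psi(v)\big)+L(\kappa\circ\varrho)(v),$$
and $\kappa\circ\varrho$ is strictly plurisubharmonic in $(\xi,z,\zeta)$ where $\varrho>0$. At such points $Lr$ is positive definite on a space of dimension $k+1$. So the Levi form of $\{r=0\}$ has $k$ positive eigenvalues outside the torus $T=\{\varrho=0,\ |w|=1\}$. On $T$ it is zero. This proves the first assertion.\\

{\it Step 3: small data.} Let $\ell_N=\lceil3N/\eps_N\rceil$, so that $\ell_N\le e^{2\sqrt N}$, and put
$$\omega_N=(t_N,y_N)^*\omega,\qquad\chi_N=1-\theta(2N^2|z|^2-1),$$
$$\alpha_N=\theta(\ell_N\tau+2),\qquad\beta_N=\theta(3\tau/\eps_N-1).$$
Let $b_N$ be a $(0,a)$-form in the variables $\xi$, supported in $\{|\xi|\le1/N\}$, with $\int b_N\wedge d\xi_1\wedge\dots\wedge d\xi_a=1$. We obtain it by rescaling a fixed form, and we put $b_N=1$ if $a=0$. Define
$$\Xi_N=\chi_N\big((\beta_N-\alpha_N)\,d\omega_N-d\alpha_N\wedge\omega_N\big),\qquad u_N=w^{-\ell_N}\,\Xi_N^{0,2}\wedge b_N,$$
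where $\Xi_N^{0,2}$ is the component of bidegree $(0,2)$. Then $u_N$ is a $(0,s-1)$-form supported in $K_N\times\{-2/\ell_N\le\tau\le2\eps_N/3\}$.

In fact $u_N$ has compact support in the interior of $D$. Note that $\kappa(\varrho)\le e^{-cN^2}$ on $K_N$. On the support of the part of $u_N$ containing $d\omega_N$ we have $S_N=0$ by (b), so $r\le e^{-2\eps_N/3}-1+e^{-cN^2}<0$. On the support of the other part we have $\tau\le-1/\ell_N$ and $\psi\le0$, so $r\le e^{-2/\ell_N}-1+e^{-cN^2}<0$.

The $(0,s)$-form $f_N=\opa u_N$ equals $w^{-\ell_N}(d\Xi_N)^{0,3}\wedge b_N$, where
$$d\Xi_N=\chi_N\,d\beta_N\wedge d\omega_N+(\beta_N-\alpha_N)\,d\chi_N\wedge d\omega_N+d\alpha_N\wedge d\chi_N\wedge\omega_N.$$
On the support of the first term, $|w^{-\ell_N}|\le e^{-\ell_N\eps_N/3}\le e^{-N}\le|\mu|^N$. On the supports of the other two, $|w^{-\ell_N}|\le e^2$ and $t_N=N$, so $\omega_N$ carries the factor $\mu^N$ by (a). All remaining factors, and all differentiations, cost only powers of $N$ and $\ell_N$. Hence, for every $j$,
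\begin{equation}\label{small}
\|u_N\|_{\mathcal C^j}\le e^{C_j\sqrt N},\qquad\|f_N\|_{\mathcal C^j}\le|\mu|^Ne^{C_j\sqrt N}.
\end{equation}

{\it Step 4: no solution is small.} In the complex submanifold $\{z=0\}$ consider the chain
$$Z_N=\{z=0,\ \xi\in\C^a,\ y_N\in\Sigma,\ -1\le\tau\le1\},$$
on which the arguments of $\zeta_1,\zeta_2,\zeta_3,w$ are free, and the holomorphic form of top degree
$$\Lambda_N=w^{\ell_N}\frac{dw}w\wedge\frac{d\zeta_1}{\zeta_1}\wedge\frac{d\zeta_2}{\zeta_2}\wedge\frac{d\zeta_3}{\zeta_3}\wedge d\xi_1\wedge\dots\wedge d\xi_a.$$
The real dimension of $Z_N$ is $2a+7=s+a+4$. For a smooth $(0,s-1)$-form $u$ whose support meets $\{z=0\}$ in a compact set, Stokes' theorem gives
$$I_N(u):=\int_{\pa Z_N}u\wedge\Lambda_N=\int_{Z_N}\opa u\wedge\Lambda_N.$$
The face $\tau=1$ of $Z_N$ does not meet $D$. On the face $y_N\in\pa\Sigma$ we have $\psi=0$ by (d). Thus $|w|\le1$ on $D\cap\pa Z_N$. This set has bounded volume, so
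\begin{equation}\label{test}
|I_N(u)|\le C\sup_{z=0}|u|\qquad\text{for }u\in\F.
\end{equation}
The supremum is finite, because $D\cap\{z=0\}$ is compact.

If $N'\ne N$, then $u_{N'}$ vanishes near $Z_N$. The form $u_N$ vanishes on the faces $\tau=\pm1$. On the face $y_N\in\pa\Sigma$ we have $t_N=0$, $\chi_N=1$ and $d\omega_N=0$. As $\Lambda_N$ has top holomorphic degree, on this face
$$u_N\wedge\Lambda_N=-d\alpha_N\wedge\omega_N\wedge b_N\wedge w^{-\ell_N}\Lambda_N.$$
We integrate over $\tau$, $\pa\Sigma$, $\xi$ and the four angles, and obtain from (d)
\begin{equation}\label{period}
|I_N(u_N)|=(2\pi)^4.
\end{equation}

Let $(c_N)$ be any sequence with $c_N=O(|\mu|^{-N/2})$. By (\ref{small}), the series $f=\sum c_Nf_N$ converges in $\mathcal C^\infty$ to a closed form in $\F$. Suppose that $f=\opa u$ with $u\in\F$. Then $I_N(u)=c_NI_N(u_N)$, and $(c_N)$ is bounded by (\ref{test}) and (\ref{period}). The admissible sequences modulo the bounded ones form an infinite dimensional space, so $\dim H^{0,s}(D,\I)=\infty$. In $\C^n$ the group $H^{p,s}(D,\I)$ is a direct sum of copies of this one.\hfill$\square$\\

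The same forms also obstruct the $L^2$ theory. Recall that condition $Z(q)$ holds at a boundary point where the Levi form has $n-q$ positive eigenvalues.

\begin{proposition}\label{range}
Let $r$ be as above, $G=\{r<0\}$ and $q=n-s+1$. The Levi form of the smooth bounded domain $G$ has at least $n-q+1$ nonnegative eigenvalues at every boundary point. Nevertheless the maximal operator $\opa:L^2_{(0,q-1)}(G)\to L^2_{(0,q)}(G)$ does not have closed range.
\end{proposition}

{\it Proof.} The first statement is Step 2, since $k\ge s=n-q+1$. Suppose that the range is closed. Then so is the range of the dual operator, which is the minimal realization of $\opa$ on $(n,s-1)$-forms. Hence there are $L^2$ forms $v_N$, vanishing outside $G$, with $\opa v_N=f_N$ on $\C^n$ and $\|v_N\|_{L^2}\le C\|f_N\|_{L^2}$. Let $\phi_N$ be a standard mollifier of radius $\delta_N=e^{-N/(10n)}$. The form
$$u'_N=v_N*\phi_N+u_N-u_N*\phi_N$$
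is smooth and solves $\opa u'_N=f_N$, so $I_N(u'_N)=I_N(u_N)$. By (\ref{small}),
$$\sup|u'_N|\le C\delta_N^{-n}\|v_N\|_{L^2}+C\delta_N\|u_N\|_{\mathcal C^1}\longrightarrow0.$$
On $\supp u'_N\cap\pa Z_N$ we have $|w|\le1+C\delta_N$, and $\ell_N\delta_N\to0$. So (\ref{test}) remains valid for $u'_N$, and $I_N(u'_N)\to0$. This contradicts (\ref{period}).\hfill$\square$\\

In particular, the weak $Z(q)$ hypothesis in the closed range theorem of \cite{HR1} cannot be replaced by a count of nonnegative eigenvalues. The smallest of our examples has $k=s=3$, $n=10$ and $q=8$.

\end{document}
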